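\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,bm,enumitem,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\op}[1]{\lVert #1\rVert_{2}}
\newcommand{\fro}[1]{\lVert #1\rVert_{F}}
\newcommand{\row}[1]{\lVert #1\rVert_{2,\infty}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}

\title{\textbf{A short proof of exact recovery for spectral clustering\\ of network time series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector autoregression driven by a hidden stochastic blockmodel is considered. Martin, Agterberg, Cucuringu, Luati and Sanna Passino showed that $k$-means, applied to the leading eigenvectors of the sample covariance matrix, recovers the communities exactly. We give a short proof of their theorem from four textbook facts, treating the adjacency and Laplacian models together. It uses no mixing theory, no fourth-moment calculations and no imported entry-wise eigenvector bound. It also lowers the sample length required for $N$ series from order $N^{2}\log^{2}N$ to order $N\log N$.
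\end{abstract}

\section{Introduction}

In a network time series, each component evolves in response to its neighbours in a graph. When the graph is a stochastic blockmodel (SBM) whose edges are not recorded, the communities have to be inferred from the series alone. \citet[Theorems 3.9 and 3.14]{martin2026} prove that spectral clustering of the sample covariance matrix labels all $N$ series correctly, with high probability, once the number of observations $T$ is of order $N^{2}\log^{2}N$.

Their proof starts from a truncated matrix Bernstein inequality for $\beta$-mixing sequences, built on \citet{banna2016}. It applies this inequality to three blocks of the sample covariance matrix, computing the variances from Isserlis' theorem. It then passes to row-wise bounds through a four-term decomposition of \citet{cape2019} and a second Bernstein inequality for mixing sequences. The eigenvectors of the graph are controlled by quoting \citet{agterberg2023} for the adjacency matrix and \citet{ke2025} for the Laplacian.

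This paper gives a proof that needs none of these ingredients. The time series is handled by two observations. First, if the coefficient matrix $\Phi$ is symmetric, the \emph{inverse} covariance matrix is $I-\Phi^{2}$, and in an eigenbasis of $\Phi$ the data are independent scalar autoregressions. Temporal dependence therefore enters only through one geometric series. Second, reflecting the data in the leading eigenspace of $\Phi$ preserves their law and reverses the sign of the eigenvector error. Gaussian concentration then makes each entry of that error small, with no perturbation expansion. For the graph, it is enough to know that the eigenvectors are nearly constant on communities, and we prove this directly by one argument for both models.

\subsection{Related literature}

The closest work is \citet{martin2026}, to whom the theorem and the split into a sampling error and a graph error are due. The proof borrows from three other lines of research. First, covering arguments for Gaussian time series appear in \citet{negahban2011} and \citet{basu2015}. That $\Phi$ and the covariance matrix share eigenvectors is noted by \citet{martin2024}, and \citet{brownlees2022} study community structure in an inverse covariance matrix. Second, \citet{koltchinskii2016} obtain entry-wise eigenvector bounds from Gaussian concentration for independent observations, and \citet{fan2019} use sign symmetry to show that empirical eigenspaces are unbiased. Our reflection step combines these two ideas. Third, the graph lemma is a pared-down form of the leave-one-out argument of \citet{abbe2020}; see \citet{su2020} and \citet{deng2021} for exact recovery from Laplacians. The $k$-means step is standard \citep{lyzinski2014,lei2015}.

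\subsection{Notation}

A matrix $M$ has transpose $M'$, rows $M_{i,:}$ and singular values $\sigma_{1}(M)\geq\sigma_{2}(M)\geq\cdots$. Its spectral and Frobenius norms are $\op{M}$ and $\fro{M}$, and $\row{M}=\max_{i}\op{M_{i,:}}$. Thus $\row{M}\leq\op{M}$ and $\row{MW}\leq\row{M}\op{W}$. The \emph{leading eigenvectors} of a symmetric $N\times N$ matrix are orthonormal eigenvectors for its $K$ eigenvalues of largest modulus, arranged as an $N\times K$ matrix. We put $\dist(U,\tilde U)=\min_{R}\op{U-\tilde UR}$, the minimum being over orthogonal $R$. The all-ones vector is $\bm 1$. Positive constants $c$ and $C$, and those implied by $\lesssim$, depend only on the quantities $K$, $\pi_{0}$ and $\sigma_{K}(B)$ introduced below.

\section{Model and estimation}

The models and the estimator are those of \citet{martin2026}. We condition throughout on the labels $z_{1},\dots,z_{N}\in\{1,\dots,K\}$, where $K<N$, and encode them in $Z\in\{0,1\}^{N\times K}$, with $Z_{ik}=1$ exactly when $z_{i}=k$.

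\begin{definition}[Stochastic blockmodel]
Let $B\in[0,1]^{K\times K}$ be symmetric and let $\alpha_{N}\in(0,1]$. The adjacency matrix $A$ is symmetric, has unit diagonal, and has independent entries $A_{ij}\sim\mathrm{Bernoulli}(\alpha_{N}B_{z_{i}z_{j}})$ for $i<j$.
\end{definition}

\begin{definition}[Adjacency and Laplacian models]
Let $\rho\in(0,1)$. Given $A$, the process $(\bm X_{t})$ is the stationary solution of
\begin{equation}\label{eq:var}
\bm X_{t}=\Phi\bm X_{t-1}+\bm\epsilon_{t},\qquad \bm\epsilon_{t}\overset{\mathrm{iid}}{\sim}\mathcal N(\bm 0,\Sigma),\qquad \Sigma\propto I.
\end{equation}
In the adjacency model, $\Phi=\rho A/\op{A}$. In the Laplacian model, $\Phi=\rho D^{-1/2}AD^{-1/2}$ with $D=\diag(A\bm 1)$. In both, $\Phi$ is symmetric and $\op{\Phi}=\rho$.
\end{definition}

Let $U$ and $U_{S}$ hold the leading eigenvectors of $\Phi$ and of $S_{T}=T^{-1}\sum_{t=1}^{T}\bm X_{t}\bm X_{t}'$, respectively. Spectral clustering returns a minimiser $(\hat Z,\hat\Theta)$ of the $k$-means criterion
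\begin{equation}\label{eq:kmeans}
\fro{U_{S}-\hat Z\hat\Theta}
\end{equation}
over membership matrices $\hat Z$ and matrices of centres $\hat\Theta\in\mathbb R^{K\times K}$. Recovery is \emph{exact} if $\hat Z=Z$ up to a permutation of the columns.

\section{Theoretical results}

The theorem follows from three lemmas, which concern the time series, the graph and $k$-means, in that order. Their proofs, and that of the theorem, are in Appendix~\ref{sec:proofs}.

\subsection{An eigenvector bound for dependent data}

The first lemma does not involve the blockmodel.

\begin{lemma}[Sampling error]\label{lem:sample}
Let \eqref{eq:var} hold for a deterministic symmetric $\Phi$ with $\op{\Phi}\leq\rho<1$, and put
\[
g=\sigma_{K}^{2}(\Phi)-\sigma_{K+1}^{2}(\Phi),\qquad s=\frac{2}{\sqrt{(1-\rho^{2})T}}.
\]
If $x>0$ and $240\,s(\sqrt N+x)\leq g$, then with probability at least $1-6NKe^{-x^{2}/2}$,
\begin{align}
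\op{U_{S}U_{S}'-UU'}&\leq 120\,s(\sqrt N+x)/g,\label{eq:l2}\\
\row{U_{S}-UU'U_{S}}&\leq 12\sqrt K\,sx/g.\label{eq:rowwise}
\end{align}
\end{lemma}

\subsection{Clustering results for the adjacency and Laplacian models}

As in \citet{martin2026}, $K$ and $B$ are fixed. The following is assumed from now on.

\begin{assumption}[Network regularity]
The matrix $B$ has rank $K$, and every community has at least $\pi_{0}N$ vertices, for a constant $\pi_{0}>0$. We write $b=\pi_{0}\sigma_{K}(B)$.
\end{assumption}

\begin{lemma}[Graph error]\label{lem:graph}
In either model, let $0<\tau\leq c$. With probability at least $1-(K+5)Ne^{-\tau^{2}N\alpha_{N}/10}$, there is a $K\times K$ matrix $\Theta$ such that
\[
\row{U-Z\Theta}\leq C\tau/\sqrt N,\qquad \row{U}\leq C/\sqrt N,\qquad g\geq\rho^{2}b^{2}/100.
\]
\end{lemma}

There is no need to identify $\Theta$, because closeness to \emph{any} matrix that is constant on communities suffices for clustering.

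\begin{lemma}[$k$-means]\label{lem:kmeans}
Let $\eta=\sqrt{\pi_{0}}/10$. If $\row{U_{S}-Z\Theta}\leq\eta/\sqrt N$ for some $K\times K$ matrix $\Theta$, then recovery is exact.
\end{lemma}

\subsubsection{Exact recovery}

\begin{theorem}[Strong clustering]\label{thm:main}
In either model, there is a set $\mathcal A$ of graphs with $\mathbb P(A\notin\mathcal A)\leq CNe^{-cN\alpha_{N}}$ such that, for every $A\in\mathcal A$,
\[
\mathbb P(\text{recovery is not exact}\mid A)\leq CN\exp\{-c\rho^{4}(1-\rho^{2})T/N\}.
\]
\end{theorem}

Substituting into these two bounds gives the theorem in the form used by \citet{martin2026}.

\begin{corollary}\label{cor:main}
For every $\nu>0$ there is a constant $C_{\nu}$, depending only on $\nu$, $K$, $\pi_{0}$ and $\sigma_{K}(B)$, with the following property. Suppose that
\begin{equation}\label{eq:cond}
\alpha_{N}\geq C_{\nu}\frac{\log N}{N},\qquad T\geq C_{\nu}\frac{N\log(N+T)}{\rho^{4}(1-\rho^{2})}.
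\end{equation}
Then $\mathbb P(A\in\mathcal A)\geq1-N^{-\nu}$ and, given any $A\in\mathcal A$, recovery is exact with probability at least $1-(N+T)^{-\nu}$. If moreover $N\alpha_{N}\geq C_{\nu}\log(N+T)$, then recovery is exact with unconditional probability at least $1-(N+T)^{-\nu}$.
\end{corollary}

\subsection{Relation to existing results}

Theorems 3.9 and 3.14 of \citet{martin2026} assume $T>CN^{2}\log^{2}N$, together with a condition that entails $T\geq C\rho^{-4}(1-\rho^{2})^{-1}N\log^{3}T$ for a large $C$. The latter already implies the requirement on $T$ in \eqref{eq:cond}, uniformly in $\rho$. Their additional Assumption 3.10 for the Laplacian model is not needed here.

\begin{remark}[The probability statement]
Those theorems are stated for $\alpha_{N}\geq c_{0}\log N/N$, with probability $1-(N+T)^{-\nu}$. This has to be read with $c_{0}$ large, as it is chosen in their proofs, and either conditionally on a typical graph or with $\log T\lesssim N\alpha_{N}$ (for example, with $T$ polynomial in $N$). Corollary~\ref{cor:main} covers both readings.

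To see that the qualification is forced, let $\alpha_{N}\leq1/2$ and take vertices $i$ and $j$ in different communities of size at least two. With probability at least $(1-\alpha_{N})^{2N}\geq e^{-4N\alpha_{N}}$, neither is joined to another vertex. Given such a graph, exchanging series $i$ and $j$ preserves the law of the data but not the true partition. A method that treats the vertices symmetrically therefore fails with probability at least $e^{-4N\alpha_{N}}/2$, however large $T$ is.
\end{remark}

\begin{remark}[Covariance estimation]
Assume \eqref{eq:cond}, fix $A\in\mathcal A$, and let constants depend also on $\nu$. Take $x^{2}=2\log\{6NK(N+T)^{\nu}\}$ in Lemma~\ref{lem:sample}, and let $W$ attain $\dist(U_{S},U)$. By \eqref{eq:l2} and the first inequality in \ref{f:dk} below, with probability at least $1-(N+T)^{-\nu}$,
\[
\row{U_{S}-UW}\leq\op{U_{S}-UW}\lesssim\frac{1}{\rho^{2}b^{2}}\sqrt{\frac{N+\log(N+T)}{(1-\rho^{2})T}}.
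\]
This is dominated by the third line of the bound in their Theorem 3.8. For fixed $\rho$ it is $o(N^{-1/2})$ when $T>CN^{2}\log^{2}N$, so in that regime the reflection step of our proof can be omitted altogether. With that step, \eqref{eq:rowwise} and the identity $U_{S}-UW=(U_{S}-UU'U_{S})+UU'(U_{S}-UW)$ give
\[
\row{U_{S}-UW}\lesssim\frac{1}{\rho^{2}b^{2}}\sqrt{\frac{\log(N+T)}{(1-\rho^{2})T}},
\]
since $\row{U}\lesssim N^{-1/2}$. This is the gain of a factor $\sqrt N$ that their simulations suggested.
\end{remark}

\section{Discussion}

The argument relies on the innovations being Gaussian and homoskedastic, and on the graph being undirected. The exact recovery theorems of \citet{martin2026} make the same assumptions. Their Bernstein inequality for general mixing sequences, and their subspace bounds for directed graphs and general noise covariance, are separate results that are not reproved here. It would be useful to know whether exact recovery with $T$ of order $N\log N$ persists for non-Gaussian innovations, where the reflection symmetry is lost.

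\appendix
\section{Proofs of main results}\label{sec:proofs}

Besides Weyl's inequality, we use the following four facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f:gauss} \emph{Gaussian concentration} \citep[Theorem 5.6]{boucheron2013}. If $Y$ is a centred Gaussian vector with covariance $\preceq s^{2}I$ and $f$ is $1$-Lipschitz, then $\mathbb P\{|f(Y)-\mathbb Ef(Y)|\geq sx\}\leq2e^{-x^{2}/2}$ for $x>0$. By integration, $\mathrm{Var}\,f(Y)\leq4s^{2}$.

\item\label{f:net} \emph{Nets} \citep[Lemmas 5.2 and 5.4]{vershynin2012}. There is a set $\mathcal V$ of at most $9^{N}$ unit vectors such that $\op{M}\leq2\max_{v\in\mathcal V}|v'Mv|$ for every symmetric $N\times N$ matrix $M$.

\item\label{f:bern} \emph{Bernstein's inequality} \citep[Theorem 1.6]{tropp2012}. Let $W_{k}$ be independent centred $p\times q$ matrices with $\op{W_{k}}\leq L$, and let $\sum_{k}\mathbb EW_{k}W_{k}'$ and $\sum_{k}\mathbb EW_{k}'W_{k}$ have spectral norm at most $w$. Then $\mathbb P(\op{\sum_{k}W_{k}}\geq t)\leq(p+q)\exp\{-t^{2}/(2w+2Lt/3)\}$ for $t>0$.

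\item\label{f:dk} \emph{The sin$\,\Theta$ theorem} (\citealp{davis1970}; \citealp[Chapter 2]{chen2021}). Let $U$ and $\tilde U$ hold the leading eigenvectors of symmetric matrices $M$ and $\tilde M$. If $\Delta=\sigma_{K}(M)-\sigma_{K+1}(\tilde M)>0$, then
\[
\dist(U,\tilde U)/\sqrt2\leq\op{UU'-\tilde U\tilde U'}\leq\op{(M-\tilde M)U}/\Delta.
\]
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:sample}}

Rescale so that $\Sigma=I$. The covariance of $\bm X_{t}$ is then $\Gamma=\sum_{k\geq0}\Phi^{2k}=(I-\Phi^{2})^{-1}$. Define the $N\times T$ Gaussian matrix
\[
Y=T^{-1/2}\,\Gamma^{-1/2}(\bm X_{1},\dots,\bm X_{T}),
\]
so that $\mathbb EYY'=I$ and $S_{T}=\Gamma^{1/2}YY'\Gamma^{1/2}$. In an orthonormal eigenbasis of $\Phi$ the rows of $Y$ are independent, and the row belonging to an eigenvalue $\phi$ has covariance matrix $(\phi^{|t-u|}/T)_{t,u}$. The absolute row sums of this matrix are at most $(1+\rho)/\{(1-\rho)T\}\leq s^{2}$. Hence \ref{f:gauss} applies to $Y$, with the Frobenius norm.

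\medskip\noindent\emph{Step 1: inversion.}
Put $\delta=30s(\sqrt N+x)\leq g/8\leq1/8$ and
\[
\mathcal G=\{y\in\mathbb R^{N\times T}:\op{yy'-I}\leq\delta\}.
\]
For a unit vector $v$, the $1$-Lipschitz function $\op{Y'v}$ has second moment $1$ and variance at most $4s^{2}$, so its mean is within $2s$ of $1$. By \ref{f:gauss},
\[
\bigl|\op{Y'v}-1\bigr|\leq s(2+3\sqrt N+x)\leq\delta/6,
\]
and hence $|v'(YY'-I)v|\leq\delta/2$, except with probability $2e^{-(3\sqrt N+x)^{2}/2}\leq2\cdot9^{-N}e^{-x^{2}/2}$. By \ref{f:net}, $\mathbb P(Y\notin\mathcal G)\leq2e^{-x^{2}/2}$.

For $y\in\mathcal G$ let $\Psi(y)=I-\Gamma^{-1/2}(yy')^{-1}\Gamma^{-1/2}$. Since $\Phi^{2}=I-\Gamma^{-1}$ and $\op{\Gamma^{-1}}\leq1$,
\[
\op{\Psi(y)-\Phi^{2}}\leq\op{I-(yy')^{-1}}\leq2\delta\leq g/4.
\]
By Weyl's inequality, the $K$ largest eigenvalues of $\Psi(y)$ are at least $\sigma_{K}^{2}(\Phi)-g/4$, and the others have modulus at most $\sigma_{K+1}^{2}(\Phi)+g/4$. So \ref{f:dk} applies, with $\Delta\geq g/2$, to any two of the matrices $\Phi^{2}$ and $\Psi(y)$, $y\in\mathcal G$. Let $\hat\Pi(y)$ be the projector onto the leading eigenvectors of $\Psi(y)$, and let $\Pi=UU'$. Then
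\begin{equation}\label{eq:half}
\op{\hat\Pi(y)-\Pi}\leq4\delta/g\leq1/2.
\end{equation}
When $Y\in\mathcal G$, the matrix $\Psi(Y)=I-S_{T}^{-1}$ is an increasing function of $S_{T}$, so $\hat\Pi(Y)=U_{S}U_{S}'$. This proves \eqref{eq:l2}.

\medskip\noindent\emph{Step 2: reflection.}
For $y,\tilde y\in\mathcal G$,
\[
\op{\Psi(y)-\Psi(\tilde y)}\leq\op{(yy')^{-1}(\tilde y\tilde y'-yy')(\tilde y\tilde y')^{-1}}\leq(8/7)^{2}\cdot2\sqrt{9/8}\,\op{y-\tilde y}\leq3\fro{y-\tilde y}.
\]
Let $f(y)$ be a fixed entry of $(I-\Pi)\hat\Pi(y)U$. By \ref{f:dk}, $f$ is $(6/g)$-Lipschitz on $\mathcal G$.

The reflection $Q=2\Pi-I$ only changes the signs of rows in an eigenbasis of $\Phi$. Hence $QY$ has the law of $Y$, $Q\mathcal G=\mathcal G$, and $\hat\Pi(Qy)=Q\hat\Pi(y)Q$. As $(I-\Pi)Q=-(I-\Pi)$ and $QU=U$, we get $f(Qy)=-f(y)$. The two sets
\[
\mathcal G_{\pm}=\{y\in\mathcal G:\pm f(y)\geq6sx/g\}
\]
therefore have equal probability. If they are nonempty, they are at distance at least $2sx$ from each other. The distance to $\mathcal G_{+}$ is then a $1$-Lipschitz function on $\mathbb R^{N\times T}$ that differs from its mean by at least $sx$ throughout one of the two sets. By \ref{f:gauss}, their common probability is at most $2e^{-x^{2}/2}$.

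A union bound over the $NK$ entries shows that, with probability at least $1-6NKe^{-x^{2}/2}$, we have $Y\in\mathcal G$ and
\[
\row{(U_{S}-UU'U_{S})\,U_{S}'U}=\row{(I-\Pi)\hat\Pi(Y)U}\leq6\sqrt K\,sx/g.
\]
By \eqref{eq:half}, $\sigma_{K}(U_{S}'U)=\sigma_{K}(\hat\Pi(Y)U)\geq1/2$, and \eqref{eq:rowwise} follows. \qed

\subsection{Proof of Lemma~\ref{lem:graph}}

Let $d=N\alpha_{N}$. We may assume $1/d\leq\tau/2$, since otherwise the probability bound is vacuous. Write
\[
\bar A=A/d=\bar P+E,\qquad \bar P=ZBZ'/N.
\]
The matrix $\bar P$ has rank $K$, with $\sigma_{K}(\bar P)\geq b$, $\op{\bar P}\leq1$ and $\row{\bar P}\leq N^{-1/2}$. Its row sums lie in $[b,1]$, because $\sum_{l}B_{kl}\geq\op{B_{k,:}}\geq\sigma_{K}(B)$.

In the adjacency model let $H=\bar H=I$. In the Laplacian model let $H=\diag(\bar A\bm1)^{-1/2}$ and $\bar H=\diag(\bar P\bm1)^{-1/2}$. In both, $\Phi=\rho M/\op{M}$ with $M=H\bar AH$, so $MU=U\Lambda$ for a diagonal $\Lambda$.

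For each vertex $i$, let $H^{(i)}$ be the diagonal matrix whose $i$th entry is zero and whose other entries are those of $H$, recomputed after deleting column $i$ of $\bar A$. Let $U^{(i)}$ hold the leading eigenvectors of $M^{(i)}=H^{(i)}\bar AH^{(i)}$, and put $V^{(i)}=H^{(i)}U^{(i)}$. These matrices do not involve the edges at $i$, so they are independent of $E_{i,:}$.

\medskip\noindent\emph{Step 1: concentration.}
With the stated probability, for all $i$,
\begin{equation}\label{eq:good}
\op{E}\leq\tau,\qquad |E_{i,:}\bm1|\leq\tau,\qquad \op{E_{i,:}V^{(i)}}\leq\tau\row{V^{(i)}}.
\end{equation}
Indeed, all entries of $E$ have modulus at most $1/d$, so its diagonal contributes at most half of each bound. The entries above the diagonal are independent and centred, with variance at most $1/(Nd)$. Apply \ref{f:bern} to the off-diagonal contributions with $L=w=1/d$ and $t=\tau/2$; in the third case, first condition on $V^{(i)}$ and scale it to have $\row{V^{(i)}}=1$. Each exponential factor is at most $e^{-\tau^{2}d/10}$, and the prefactors sum to $2N+2N+(K+1)N$. From now on assume \eqref{eq:good}, with $\tau$ below a sufficiently small constant.

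\medskip\noindent\emph{Step 2: eigenvalues.}
The row sums of $\bar A$, with or without column $i$, lie in $[b/2,2]$, where $t\mapsto t^{-1/2}$ is bounded and Lipschitz. In both models, therefore,
\begin{equation}\label{eq:H}
H\succeq I/\sqrt2,\quad \op{H}+\op{H^{(i)}}\lesssim1,\quad \op{H-\bar H}\lesssim\tau,\quad \fro{H-H^{(i)}}\lesssim1+\sum_{j}\bar A_{ji}\lesssim1.
\end{equation}
The matrices $H\bar PH$ and $H^{(i)}\bar PH^{(i)}$ have rank at most $K$, so Weyl's inequality gives
\[
\sigma_{K}(M)\geq\sigma_{K}(\bar A)/2\geq b/4,\qquad \max\{\sigma_{K+1}(M),\sigma_{K+1}(M^{(i)})\}\leq C\tau\leq b/8.
\]
Also $\op{\bar A}\leq2$, and $\op{M}$ equals $\op{\bar A}$ or $1$. Hence $g\geq\rho^{2}(b^{2}/16-b^{2}/64)/4\geq\rho^{2}b^{2}/100$.

\medskip\noindent\emph{Step 3: eigenvectors.}
Let $m=\row{U}$. Since $H-H^{(i)}$ is diagonal, \eqref{eq:H} gives $\op{(H-H^{(i)})U}\leq\fro{H-H^{(i)}}\,m\lesssim m$. Using $\bar AHU=H^{-1}U\Lambda$, we see that
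\[
(M-M^{(i)})U=H^{-1}(H-H^{(i)})U\Lambda+H^{(i)}\bar A(H-H^{(i)})U
\]
also has spectral norm $\lesssim m$. By \ref{f:dk} with $\Delta\geq b/8$, there is an orthogonal $R$ with $\op{U-U^{(i)}R}\lesssim m$. Consequently $\op{HU-V^{(i)}R}\lesssim m$, and in particular $\row{V^{(i)}}\lesssim m$. By \eqref{eq:good},
\[
\op{E_{i,:}HU}\leq\op{E_{i,:}V^{(i)}}+\op{E}\op{HU-V^{(i)}R}\lesssim\tau m\qquad\text{for every }i.
\]
Now expand the eigenvector equation $U=MU\Lambda^{-1}$ as
\[
U=\bar H\bar PHU\Lambda^{-1}+(H-\bar H)\bar PHU\Lambda^{-1}+HEHU\Lambda^{-1}.
\]
Up to constants, the three terms have $\ell_{2,\infty}$ norms at most $N^{-1/2}$, $\tau N^{-1/2}$ and $\tau m$. Thus $m\lesssim N^{-1/2}+\tau m$, which gives $m\lesssim N^{-1/2}$ for small $\tau$. The last two terms are then $\lesssim\tau N^{-1/2}$. The first has the form $Z\Theta$, because row $i$ of $\bar H\bar P$ depends only on $z_{i}$. \qed

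\subsection{Proof of Lemma~\ref{lem:kmeans}}

We have $\fro{U_{S}-Z\Theta}\leq\eta\leq0.1$, and $U_{S}$ has orthonormal columns, so $\sqrt N\sigma_{K}(\Theta)\geq\sigma_{K}(Z\Theta)\geq0.9$. Any two rows of $\Theta$ are therefore at distance at least $\sqrt2\,\sigma_{K}(\Theta)>1/\sqrt N$.

By optimality in \eqref{eq:kmeans}, $\fro{\hat Z\hat\Theta-Z\Theta}\leq2\eta$. Averaging over community $k$ shows that some fitted centre lies within $2\eta/\sqrt{\pi_{0}N}=0.2/\sqrt N$ of $\Theta_{k,:}$. The $K$ centres found in this way are distinct, so there are no others. A row of $U_{S}$ in community $k$ is within $0.3/\sqrt N$ of the centre matched to $k$, and at least $0.7/\sqrt N$ from every other centre. A minimiser of \eqref{eq:kmeans} assigns each row to a nearest centre, so recovery is exact. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\tau$ in Lemma~\ref{lem:graph} so small that $C\tau\leq\eta/2$, and let $\mathcal A$ be the set of graphs satisfying the conclusions of that lemma. Condition on $A\in\mathcal A$, and put
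\[
\kappa=\frac{\eta}{48\sqrt K}\leq\frac1{480},\qquad x=\frac{\kappa g}{s\sqrt N},\qquad\text{so that}\quad x^{2}\geq c\rho^{4}(1-\rho^{2})T/N.
\]
It suffices to bound the probability of failure by $6NKe^{-x^{2}/2}$, which is trivial if $x<1$. If $x\geq1$, then $s(\sqrt N+x)\leq2sx\sqrt N\leq g/240$, so Lemma~\ref{lem:sample} applies. On its event,
\[
\row{U_{S}-Z\Theta U'U_{S}}\leq\row{U_{S}-UU'U_{S}}+\row{U-Z\Theta}\leq\frac{\eta}{4\sqrt N}+\frac{\eta}{2\sqrt N}.
\]
Lemma~\ref{lem:kmeans}, applied with $\Theta U'U_{S}$ in place of $\Theta$, shows that recovery is exact. \qed

\end{document}
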